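# The box method recovers resonance widths in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagedorn and Meller studied one-dimensional shape resonances through the Dirichlet eigenvalues in a box of varying size. They proved upper bounds for the width and for the gaps at avoided crossings. We show that the box eigenvalues determine the width, with *relative* error $O(h^\infty)$. In any dimension, for any box shape and any trapping, the density of eigenvalues averaged over the box size equals the Breit–Wigner sum over resonances, pointwise in energy, up to a background of Weyl size. For a narrow isolated resonance we deduce a Cauchy law for the box eigenvalue and a formula for the width in terms of the avoided crossings.

## 1. Introduction

### Previous results

Let $H=-h^2\Delta+V$. The box, or stabilization, method [HT] looks for a resonance $E_*-i\Gamma/2$ of $H$ by plotting Dirichlet eigenvalues against the box size $\ell$. Maier, Cederbaum and Domcke [MCD] proposed reading $\Gamma$ from the avoided crossings. Mandelshtam, Ravuri and Taylor [MRT] proposed reading it from the density of eigenvalues averaged over $\ell$.

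The best rigorous result on this method that I know is that of Hagedorn and Meller [HM], for one-dimensional shape resonances. Let $d^\pm$ be the Agmon lengths of the two barriers, $d=\min d^\pm$, and $\vartheta<1$.

- Their Theorem 2, which builds on [CDKS], gives $\Gamma=O(e^{-2\vartheta d/h})$. For $\ell$ away from crossings, it also gives a box eigenvalue that close to the resonance.
- Their Theorem 3 bounds the gaps by $O(e^{-\vartheta d^\pm/h})$.

These are upper bounds. They do not determine $\Gamma$, and they do not bound gap and width in terms of each other.

Several other results are related. Stefanov showed that narrow resonances are close to eigenvalues of self-adjoint reference operators [S1] and of operators with absorbing potentials [S2], with errors larger than the width. Truncation after complex scaling is exponentially accurate [GLS], but it is not self-adjoint. Breit–Wigner formulas are known for the infinite-volume spectral shift function [PZ, BP]. On the half-line, the finite-volume spectral shift function converges pointwise after averaging over the box size [BM]; in higher dimensions weaker statements are known [HiM].

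### New results

Fix $n\ge1$ and $E_0\in\mathbb R$, and write $r=|x|$. We assume:

- **(A1)** $V$ is real and locally Lipschitz, and $|V|+|x\cdot\nabla V|\le M$.
- **(A2)** For each unit vector $\omega$, the function $r\mapsto V(r\omega)$, $r>r_0$, extends holomorphically to $\{|r|>r_0,\ |\arg r|<\beta\}$, where it is bounded by $M$.
- **(A3)** $2(E_0-V)-x\cdot\nabla V\ge S>0$ for $r>r_0$.

Nothing is assumed about the classical dynamics in $r\le r_0$. Hypotheses (H1)–(H3) of [HM] imply (A1)–(A3), with $E_0$ the bottom of the well. Resonances are, as usual, the eigenvalues of an exterior complex distortion of $H$, counted with algebraic multiplicity. They do not depend on the distortion [Hu, HeM].

Let $\Omega\ni0$ be any bounded open set, and let $H(\ell)$ be the Dirichlet realization of $H$ on $\ell\Omega$. We will see that, for $\ell$ larger than an $h$-independent constant $\ell_0$, its eigenvalues form analytic branches $E_j(\ell)$, with negative slope near $E_0$. Fix a probability density $\chi\in C_c^\infty((\ell_0,\infty))$ and put
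$$\rho(E)=\int\chi(\ell)\sum_j\delta(E-E_j(\ell))\,d\ell=\sum_{(j,\ell):\,E_j(\ell)=E}\frac{\chi(\ell)}{|E_j'(\ell)|}.$$

**Theorem 1.** *There are $\delta,\ell_0>0$ with the following property. Let*
$$\mathcal L(E)=\frac1\pi\sum_{z\text{ resonance},\ |z-E_0|<2\delta}\frac{|\operatorname{Im}z|}{|E-z|^2}.$$
*For every such $\chi$, every $k\ge1$, all small $h$ and all real $E$ with $|E-E_0|<\delta$,*
$$|\rho(E)-\mathcal L(E)|\le C_k\big(h^k\mathcal L(E)+h^{-n}\big).$$

There is no smoothing in $E$, so exponentially narrow and overlapping peaks are resolved. The order $h^{-n}$ is optimal, by Weyl's law for $V=0$.

The constants depend on $V$ only through $M,r_0,\beta,S$. These are preserved by $V\mapsto V(T\,\cdot)$ for $T\ge1$. Hence for the weight $T^{-1}\chi(\ell/T)$ the same bound holds, with $h/T$ in place of $h$ on the right.

Call a resonance $z_*(h)=E_*-i\Gamma/2$ **narrow and isolated** if it is simple, $|E_*-E_0|\le\delta/2$, $\Gamma=O(h^\infty)$, and no other resonance lies within $h^N$ of it, for some fixed $N\ge1$. The resonances of [HM, Theorem 2] are of this kind; see [CDKS] and [HM, §3].

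**Theorem 2.** *Let $z_*$ be narrow and isolated, and let $\lambda(\ell)$ be an eigenvalue of $H(\ell)$ nearest to $E_*$.*

*(a) For every $\ell>\ell_0$, $|\lambda(\ell)-E_*|\le C\sqrt{h\Gamma}$. If there is no other eigenvalue within $h^K$ of $E_*$, for a fixed $K\ge1$, then $|\lambda(\ell)-E_*|\le Ch^{-K}\Gamma$.*

*(b) If $\ell$ is random with density $\chi$, the law of $2(\lambda(\ell)-E_*)/\Gamma$ is within $O(h^\infty)$ of the standard Cauchy law in total variation. In particular, $\lambda(\ell)$ has median $E_*+O(h^\infty)\Gamma$ and interquartile range $\Gamma(1+O(h^\infty))$.*

To describe the crossings, let $\phi$ be the normalized cut-off resonant state defined in §5, and put
$$\hat H(\ell)=H(\ell)+\langle\cdot,\phi\rangle\phi.$$
This moves the resonant level away and leaves the background levels. A **crossing** $\nu$ is an analytic eigenvalue branch of $\hat H$ together with a point $\ell_\nu$ at which it equals $E_*$. Let $-s_\nu$ be its slope there, let $v_\nu$ be its normalized eigenvector, and set
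$$g_\nu=2|\langle(H-E_*)\phi,v_\nu\rangle|.$$

**Theorem 3.** *Let $z_*$ be narrow and isolated, and restrict $\ell$ to a compact subinterval of $(\ell_0,\infty)$ containing $\operatorname{supp}\chi$.*

*(a) We have $h^C\le s_\nu\le C$ and $h^C\sqrt\Gamma\le\max_\nu g_\nu\le C\sqrt{h\Gamma}$. Moreover,*
$$\Gamma=(1+O(h^\infty))\,\frac\pi2\sum_\nu\chi(\ell_\nu)\frac{g_\nu^2}{s_\nu}.$$

*(b) Suppose that, for a fixed $K\ge1$, $H(\ell_1)$ has exactly two eigenvalues within $h^K$ of $E_*$, and that both are $E_*+O(h^\infty)$. Then there is a unique crossing with $\ell_\nu=\ell_1+O(h^\infty)$. For $\tau=\ell-\ell_\nu$ with $|\tau|\le h^{K+1}$, the two eigenvalues of $H(\ell)$ are*
$$E_*-\tfrac12s_\nu\tau\pm\tfrac12\sqrt{s_\nu^2\tau^2+g_\nu^2}+O\big(h^{-K}(\Gamma+\tau^2)\big).$$
*Thus the observed gap, their minimal distance over $|\tau|\le\Gamma^{1/3}$, is $g_\nu+O(h^\infty)\sqrt\Gamma$.*

*(c) Let $n=1$, $\Omega=(-1,1)$ and $\limsup_{h\to0}E_*<\sup V$. Each crossing in (b) belongs to one side $\pm$, in the sense that $v_\nu=O(h^\infty)$ near the opposite wall. Take any one such crossing from each side, and put $\kappa_\pm=\sqrt{E_*-V(\pm\ell_\pm)}$. Then*
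$$\Gamma=\frac{1+O(h)}{2h}\left(\frac{\kappa_+g_+^2}{s_+}+\frac{\kappa_-g_-^2}{s_-}\right).$$

Part (c) is the asymptotic gap–width relation in the setting of [HM].

The results have three limits. The constant $\ell_0$ may be large. When crossings cluster, $g_\nu$ is a coupling constant and need not be a visible gap; this does not affect Theorems 1 and 2. Finally, we do not improve the bound of [HM] on the smaller of the two gaps, which they prove without analyticity.

**Method.** We make the box size complex. A regularized trace of the resolvent is then holomorphic in an upper half-disc and nearly constant there. Its boundary values give $\rho$, and its value at an interior point gives $\mathcal L$. The main difficulty is to obtain estimates down to the real axis under arbitrary trapping. For this we use a distortion with a plateau of height $h$.

Throughout, $h$ is small, inner products are linear in the first argument, and $c,C>0$ are independent of $h$.

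## 2. Preliminaries

### A Carleman estimate

The following lemma is a variant of Datchev's estimate [D], which builds on work of Burq and of Cardoso and Vodev. The proof uses his method.

**Lemma 4.** *For all large $R$ the following holds. If $E$ is real, $|E-E_0|\le S/8$, and $v\in H^2(\mathbb R^n)$ is supported in $r\le R+3$, then*
$$\|v\|_{L^2(r>R-1)}\le Ch^{-1}\|(H-E)v\|.$$
*Also, $(H-E)v=0$ implies $v=0$.*

*Proof.* Choose $p_0>0$ with $2p_0^2\ge S+2M+2|E_0|$. Given $\epsilon>0$, choose a smooth $\varphi(r)\le0$, vanishing for large $r$, such that
$$0\le\varphi'\le p_0,\qquad \varphi'=p_0\text{ on }[0,r_0],\qquad |r\varphi''|\le\epsilon.$$
This is possible because $\int^\infty dr/r=\infty$. Take $R$ with $\varphi=0$ for $r\ge R-1$. By (A1) and (A3), almost everywhere,
$$2(E-V)-r\partial_rV+2\varphi'^2\ge3S/4.$$

By density we may take $v$ smooth and supported in $r<R+4$. Regard $U=e^{\varphi/h}r^{(n-1)/2}v$ and $f=e^{\varphi/h}r^{(n-1)/2}(H-E)v$ as functions of $r$ with values in $L^2(S^{n-1})$. With $Z=-\Delta_{S^{n-1}}+(n-1)(n-3)/4$,
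$$f=-h^2U''+2h\varphi'U'+(h^2r^{-2}Z+V-E-\varphi'^2+h\varphi'')U.$$
The function
$$\mathcal F(r)=r^2\|hU'\|^2-h^2\langle ZU,U\rangle+r^2\langle(E-V+\varphi'^2)U,U\rangle$$
vanishes for large $r$ and tends to $0$ as $r\to0$. (For $n=1$, $Z=0$.) Differentiating gives
$$\begin{aligned}\mathcal F'={}&2r\|hU'\|^2+4hr^2\varphi'\|U'\|^2+2r^2\varphi''\operatorname{Re}\langle U,hU'\rangle-2r^2\operatorname{Re}\langle f,U'\rangle\\&+r\big\langle\big(2(E-V)-r\partial_rV+2\varphi'^2+2r\varphi'\varphi''\big)U,U\big\rangle.\end{aligned}$$
For small $\epsilon$ this is at least $cr\|U\|^2-Ch^{-2}r^3\|f\|^2$. Integration gives $\int r\|U\|^2dr\le Ch^{-2}\int r^3\|f\|^2dr$, which proves both claims. ∎

By (A3), $\partial_r(r^2(E_0-V))\ge Sr$ for $r>r_0$. We may therefore fix $R>2r_0$ as in Lemma 4 with, in addition,
$$E_0-V\ge S/3\qquad(r\ge R).\tag{1}$$

### The distortion

Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. Put
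$$R_j=R+j,\qquad\zeta_j=\zeta(r-R_j),\qquad a=h\zeta_1+(1-h)\zeta_3.$$
Thus $a=0$ for $r\le R_1$, $a=h$ on $[R_2,R_3]$, and $a=1$ for $r\ge R_4$.

Choose $\ell_0$ so that $L\Omega\supset B(0,R_8)$ for all $L\ge\ell_0$. Let $\mathcal O$ be either $\mathbb R^n$ or $L\Omega$, with $L$ in a compact subset of $(\ell_0,\infty)$.

For small real $\theta,\sigma$, let $\gamma=\theta a+\sigma\zeta_6$ and $F(x)=(1+\gamma)x$. Then $F$ maps $\mathcal O$ diffeomorphically onto $(1+\theta+\sigma)\mathcal O$. The unitary map $u\mapsto(\det F')^{1/2}u\circ F$ turns the Dirichlet realization of $H$ on the latter set into
$$P_{\theta,\sigma}=-h^2\operatorname{div}A\nabla+V\circ F+h^2W\quad\text{on }L^2(\mathcal O).$$
The matrix $A$ has eigenvalue $(1+\partial_r(r\gamma))^{-2}$ in the radial direction and $(1+\gamma)^{-2}$ in the tangential directions. The function $W$ comes from derivatives of the Jacobian. It is uniformly bounded and supported in $R_1<r<R_7$.

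By (A2), the coefficients extend holomorphically to small complex $(\theta,\sigma)$, uniformly in $h$. For $r\ge R_7$, $A$ is a constant scalar. Interior elliptic regularity therefore shows that $P_{\theta,\sigma}$ is a uniformly bounded holomorphic family of maps from
$$\mathcal D=\{u\in H_0^1(\mathcal O):\Delta u\in L^2\},\qquad\|u\|_{\mathcal D}=\|u\|+\|h^2\Delta u\|,$$
to $L^2$. For small parameters it is a self-adjoint holomorphic family of type (A) [K, Ch. VII], and its adjoint is its complex conjugate.

Write $P_\theta=P_{\theta,0}$ and $\dot P=\partial_\sigma P_{\theta,\sigma}|_{\sigma=0}$. If $\mathcal O=L\Omega$ and $t$ is real, $P_t$ is unitarily equivalent to $H(L(1+t))$. Rellich's theorem then gives analytic eigenvalue and eigenvector branches.

**Lemma 5.** *Let $\mathcal O$ be bounded. Then $P_{\theta,\sigma}$ and $P_{\theta+\sigma}$ have the same eigenvalues, with algebraic multiplicity. If $\phi,b$ are supported in $r<R_1$, then $\langle(P_{\theta,\sigma}+\langle\cdot,\phi\rangle\phi-z)^{-1}b,b\rangle$ depends only on $z$ and $\theta+\sigma$.*

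*Proof.* For real parameters both claims follow from unitary equivalence. For large $\Lambda$ and $j\ge n$, the function $\operatorname{tr}(P_{\theta,\sigma}+\Lambda)^{-j}$ is holomorphic, so it equals $\operatorname{tr}(P_{\theta+\sigma}+\Lambda)^{-j}$ for complex parameters too. By Lidskii's theorem these traces are power sums, and they determine the eigenvalues. The second claim follows by analytic continuation, first in $(\theta,\sigma)$ for $z$ near $-\Lambda$, and then in $z$. ∎

## 3. Estimates down to the real axis

Write $\theta=t+i\eta$ and $e(u)=|u|^2+|h\nabla u|^2$. Define
$$|u|_*^2=\int_{r>R}(a+h)\,e(u),\qquad|u|_{\rm far}^2=\int_{r>R_6}e(u),\qquad q_\theta(u)=-\eta^{-1}\operatorname{Im}\langle P_\theta u,u\rangle.$$
For $\eta=0$ we use the limit $q_t(u)=-\langle\partial_tP_tu,u\rangle$. The coefficients of $\dot P$ are supported in $r>R_6$, so
$$|\langle\dot Pu,v\rangle|\le C|u|_{\rm far}|v|_{\rm far}.\tag{2}$$

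**Proposition 6.** *There are $\theta_0,\delta_0,\alpha>0$ with the following property. Let $|\theta|\le\theta_0$, $\eta\ge0$, $E\in[E_0-\delta_0,E_0+\delta_0]$, $u\in\mathcal D$ and $f=(P_\theta-E)u$. Then*
$$q_\theta(u)\ge c\int a\,e(u)-Ch\|u\|^2-C\|f\|^2,\tag{3}$$
$$q_\theta(u)\ge c|u|_*^2-Ch^{-1}\|f\|^2,\tag{4}$$
$$|u|_{\rm far}\le C\eta^{-1}\big(\|f\|_{L^2(r>R_4)}+e^{-\alpha\eta/h}|u|_*\big)\qquad(\eta>0).\tag{5}$$

*Proof.* By continuity we may assume $\eta>0$. Let $\epsilon$ denote quantities bounded by $C(\theta_0+\delta_0+\sqrt h)$.

*Proof of (3).* Since $\partial_r(ra)\ge a$, and by Cauchy's estimates in (A2),
$$-\eta^{-1}\operatorname{Im}A\ge(2-\epsilon)a,\qquad\eta^{-1}\operatorname{Im}(V\circ F)\le a(x\cdot\nabla V+\epsilon),\qquad|\operatorname{Im}W|\le C\eta.$$
Hence
$$q_\theta(u)\ge\int a\big(2|h\nabla u|^2-x\cdot\nabla V\,|u|^2\big)-\epsilon|u|_*^2.$$
As $a\ge0$ and $a''$ is bounded, $|a'|\le C\sqrt a$. Thus $h|a'|\le C\sqrt h\,(a+h)$, and integration by parts gives
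$$\Big|\operatorname{Re}\langle f,au\rangle-\int a\big(|h\nabla u|^2+(V-E_0)|u|^2\big)\Big|\le\epsilon|u|_*^2.$$
Fix $\mu\in(1,2)$ with $\mu(E_0-V)-x\cdot\nabla V\ge S/2$ for $r>r_0$. Subtract $\mu\operatorname{Re}\langle f,au\rangle$ from $q_\theta(u)$ and use the Cauchy–Schwarz inequality. This gives
$$q_\theta(u)\ge c\int a\,e(u)-\epsilon|u|_*^2-C\|f\|^2.\tag{6}$$
Since $\int e(u)\le C(\|u\|^2+\|f\|^2)$, (3) follows.

*Proof of (4).* Let $v=(1-\zeta_2)u$, and let $\mathcal N$ be the semiclassical $H^2$ norm of $v$ on $r>R$. Lemma 4 and elliptic regularity give $\mathcal N\le Ch^{-1}\|(H-E)v\|$.

On $\operatorname{supp}v$ we have $a=h\zeta_1$, so $\|(P_\theta-H)v\|\le Ch|\theta|\mathcal N$. For small $\theta_0$ this term can be absorbed, and we get
$$\mathcal N^2\le Ch^{-2}\|(P_\theta-E)v\|^2\le Ch^{-2}\|f\|^2+C\int_{R_2<r<R_3}e(u).$$
Multiply by $h$. Since $v=u$ for $r\le R_2$ and $a\ge h$ for $r\ge R_2$,
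$$|u|_*^2\le Ch^{-1}\|f\|^2+C\int a\,e(u).$$
Together with (6), this proves (4) once $\epsilon$ is small.

*Proof of (5).* Let $w=\zeta_4\exp(-\alpha\eta(1-\zeta_5)/h)$, $f_1=(P_\theta-E)wu$, and $X^2=\int e(wu)$. On $\operatorname{supp}w$ we have $a=1$. Applying (3) to $wu$ gives $cX^2\le\eta^{-1}\|f_1\|X+C\|f_1\|^2$, so $X\le C\eta^{-1}\|f_1\|$.

The quantity $|h\nabla w|+|h^2\Delta w|$ is at most $C\alpha\eta w$ for $r\ge R_5$, and at most $Ce^{-\alpha\eta/h}$ for $R_4\le r\le R_5$. Therefore
$$\|f_1\|\le\|f\|_{L^2(r>R_4)}+C\alpha\eta X+Ce^{-\alpha\eta/h}|u|_*.$$
For small $\alpha$ the middle term is absorbed. Since $w=1$ for $r\ge R_6$, (5) follows. ∎

The constants remain valid when $\theta_0$ and $\delta_0$ are decreased, which we do finitely many times. We take $\delta_0\le\min(1,S/8)$.

**Lemma 7.** *Let $|\theta|\le\theta_0$, and let $E$ be real with $|E-E_0|\le\delta_0$.*

*(i) If $\eta>0$, then $P_\theta$ has no eigenvalue $E+iy$ with $0\le y\le\delta_0$.*

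*(ii) For bounded $\mathcal O$, every eigenvalue branch of $P_t$ through $E$ has negative derivative there.*

*(iii) For fixed $y\in(0,\delta_0]$ and $\eta\ge0$, $\|(P_\theta-E-iy)^{-1}\|\le C_y$.*

*Proof.* (i) A normalized eigenfunction has $q_\theta(u)=-y/\eta$ and $\|f\|=y$. By (3), $y\le C\eta(h+y^2)$, so $y\le C\eta h$. Then (4) gives
$$c|u|_*^2+y/\eta\le Cy^2/h\le C\eta y.$$
For small $\theta_0$ this forces $y=0$ and $u=0$ on $r>R$. Lemma 4 now gives $u=0$, a contradiction.

(ii) The derivative is $-q_t(u)\le-c|u|_*^2$, and $|u|_*\ne0$ by Lemma 4.

(iii) Let $f_1=(P_\theta-E-iy)u$. By (3), for small $h$,
$$-\operatorname{Im}\langle f_1,u\rangle=\eta q_\theta(u)+y\|u\|^2\ge\tfrac12y\|u\|^2-C\|f_1\|^2.$$
So the operator is bounded below. Its adjoint is its complex conjugate, and is bounded below too. ∎

## 4. Proof of Theorem 1

Put $\eta_*=\theta_0/4$ and $\theta_*=i\eta_*$.

### 4.1 A regularized trace

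We use the finite-rank technique familiar from local trace formulas for resonances [Sj]. We need it in two cases.

- **(B)** $\mathcal O$ is bounded and $P=P_{\theta,\sigma}$, with $(\theta,\sigma)$ within a small distance $\sigma_0$ of $\{(\theta,0):|\theta|\le\theta_0,\ \eta\ge0\}$.
- **(W)** $\mathcal O=\mathbb R^n$ and $P=P_{\theta_*}$.

We claim that, for some $\delta\in(0,\delta_0/10]$, there is in each case an operator $Q$ of rank $O(h^{-n})$ and norm $O(1)$ such that
$$\tilde{\mathcal R}(z):=(P+Q-z)^{-1}=O(1)\qquad(|z-E_0|\le10\delta).\tag{7}$$

In case (B), take $Q=\Lambda\,1_{[0,\Lambda]}(-h^2\Delta_{\mathcal O})$, with the Dirichlet Laplacian and a large constant $\Lambda$. Then $\operatorname{Re}(P+Q-z)\ge\Lambda/2-C\ge1$.

In case (W), take $Q=-i\Pi$, where $\Pi$ is the spectral projection onto $[0,\Lambda]$ of the Neumann operator $-h^2\Delta$ on $B(0,R_4)$. Let $f_1=(P+Q-z)u$. As $\eta_*$ is small, (3) gives
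$$-\operatorname{Im}\langle f_1,u\rangle\ge c\eta_*\|u\|^2_{L^2(r>R_4)}+\tfrac12\|\Pi u\|^2-C(h+\delta)\|u\|^2-C\|f_1\|^2.$$
Also
$$\|u\|^2_{L^2(r<R_4)}\le\|\Pi u\|^2+C\Lambda^{-1}(\|u\|^2+\|f_1\|^2).$$
For large $\Lambda$ and small $\delta$ we get $\|u\|\le C\|f_1\|$. Conjugation gives the same bound for the adjoint. The rank bounds are Weyl's bound, so the claim is proved.

Let $\mathcal R(z)=(P-z)^{-1}$ and $D(z)=\det(1-Q\tilde{\mathcal R}(z))$. The zeros of $D$ are the eigenvalues $z_j$ of $P$, with multiplicity. In case (W) they are the resonances. Define
$$m(z)=\operatorname{tr}\big(\mathcal R(z)-\tilde{\mathcal R}(z)\big)=\operatorname{tr}\big(\mathcal R(z)Q\tilde{\mathcal R}(z)\big)=-D'(z)/D(z).$$

By (7), $\log|D|\le Ch^{-n}$. At $z_0=E_0+i\delta$ we have $\mathcal R(z_0)=O(1)$, by Lemma 7(iii) and, for small $\sigma_0$, a Neumann series. Since $D(z_0)^{-1}=\det(1+Q\mathcal R(z_0))$, we get $\log|D(z_0)|\ge-Ch^{-n}$.

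We use a classical lemma [T, §3.9, Lemma α]. If $D$ is holomorphic and $|D/D(z_0)|\le e^B$ on $|z-z_0|\le\varrho$, with $B>1$, then on $|z-z_0|\le\varrho/4$,
$$\frac{D'}{D}(z)=\sum_{|z_j-z_0|\le\varrho/2}\frac1{z-z_j}+O(B/\varrho).$$
By Jensen's formula the sum has $O(B)$ terms. Take $\varrho=8\delta$ and move the terms with $|z_j-E_0|\ge2\delta$ into the error. We obtain
$$m(z)=\sum_{|z_j-E_0|<2\delta}\frac1{z_j-z}+O(h^{-n})\qquad(|z-E_0|<\delta),\tag{8}$$
and the sum has $O(h^{-n})$ terms.

Fix a real $E$ with $|E-E_0|<\delta$. From now on $\mathcal R$, $\tilde{\mathcal R}$ and $m$ are evaluated at $z=E$. For $\sigma=0$ and $\eta>0$, Lemma 7(i) and (8) give
$$\operatorname{Im}m=\pi\mathcal L_\theta+O(h^{-n}),\qquad\mathcal L_\theta:=\frac1\pi\sum_{|z_j-E_0|<2\delta}\frac{|\operatorname{Im}z_j|}{|E-z_j|^2}.\tag{9}$$
In case (W), this sum is $\mathcal L=\mathcal L(E)$.

### 4.2 The resolvent far from the origin

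Let $\sigma=0$ and $\eta>0$, and put $Y_\theta=\mathcal L_\theta+h^{-n-1}$. By (4),
$$\operatorname{Im}\langle\mathcal Rf,f\rangle=\eta q_\theta(\mathcal Rf)\ge c\eta|\mathcal Rf|_*^2-Ch^{-1}\|f\|^2.\tag{10}$$
Hence the self-adjoint operator $\operatorname{Im}(\mathcal R-\tilde{\mathcal R})$ is at least $-C/h$. Its rank is $O(h^{-n})$ and its trace is given by (9). Its largest eigenvalue is therefore at most $CY_\theta$.

Returning to (10), we find $|\mathcal Rf|_*^2\le C\eta^{-1}Y_\theta\|f\|^2$. Then (5) and conjugation give, in both cases,
$$|\mathcal Rf|_{\rm far}^2+|\mathcal R^*f|_{\rm far}^2\le C\eta^{-3}\big(1+e^{-2\alpha\eta/h}Y_\theta\big)\|f\|^2.\tag{11}$$
The right side is linear in $\mathcal L_\theta$. This is what makes the final error relative.

### 4.3 Comparison with the whole space

From now on a superscript $\infty$ marks case (W), and unmarked objects refer to the box. Take $\theta=\theta_*$, and extend box operators by zero to $L^2(\mathbb R^n)$.

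Let $u=\mathcal R^\infty f$ and $v=\mathcal R^*f_1$. Since $(1-\zeta_6)u$ lies in the domain of the box operator,
$$\langle(\mathcal R^\infty-\mathcal R)f,f_1\rangle=\langle\zeta_6u,f_1\rangle-\langle f,\zeta_6v\rangle-\langle[P,\zeta_6]u,v\rangle.$$
All three terms are integrals over $r>R_6$. By (11),
$$\|\mathcal R^\infty-\mathcal R\|\le C+Ce^{-c/h}(\mathcal L+\mathcal L_{\theta_*}).$$
By (7), the operator $(\mathcal R^\infty-\tilde{\mathcal R}^\infty)-(\mathcal R-\tilde{\mathcal R})$ obeys the same bound, and it has rank $O(h^{-n})$. Taking its trace and using (9), we obtain
$$\mathcal L_{\theta_*}=(1+O(e^{-c/h}))\mathcal L+O(h^{-n}).\tag{12}$$

### 4.4 The trace is nearly constant in $\theta$

Write $m(\theta,\sigma)$ for the box trace and $m(\theta)=m(\theta,0)$. Let $|\theta|\le\theta_0/2$ and $\eta>0$.

The function $\sigma\mapsto m(\theta,\sigma)-m(\theta+\sigma)$ is meromorphic for $|\sigma|<\sigma_0$. By Lemma 5 and (8) it is $O(h^{-n})$, so it is holomorphic. Cauchy's estimate gives
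$$m'(\theta)=\partial_\sigma m(\theta,0)+O(h^{-n}).$$

The operator
$$\partial_\sigma(\mathcal RQ\tilde{\mathcal R})=-\mathcal R\dot P\mathcal R+\tilde{\mathcal R}\dot P\tilde{\mathcal R}$$
has rank at most $2\operatorname{rank}Q$, by the product rule on the left side. We bound its norm using (2), (7) and (11). This yields
$$|m'(\theta)|\le Ch^{-n}\eta^{-3}\big(1+e^{-2\alpha\eta/h}Y_\theta\big).$$

By (9), $\operatorname{Im}m+h^{-n-1}$ is a positive harmonic function on the upper half-disc, comparable to $Y_\theta$. Harnack's inequality gives $Y_\theta\le C\eta^{-1}Y_{\theta_*}$. Using (12) and $e^{-2\alpha\eta/h}\le C_k(h/\eta)^{k+n}$, we conclude that
$$|m'(\theta)|\le C_k\,\eta^{-k-n-4}\big(h^{-n}+h^k\mathcal L\big).\tag{13}$$

### 4.5 Boundary values

**Lemma 8.** *Let $G$ be meromorphic in $|\theta|<\theta_0$ and real on the real axis. Suppose that all its poles $t_\nu$ are real and simple, with principal parts $w_\nu/(t_\nu-\theta)$. Suppose also that $|G'(\theta)|\le B\eta^{-j}$ for $|\theta|\le\theta_0/2$, $\eta>0$. Then for real $\psi\in C_c^\infty((-\eta_*,\eta_*))$,*
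$$\Big|\pi\sum_\nu w_\nu\psi(t_\nu)-\operatorname{Im}G(\theta_*)\int\psi\Big|\le C_{j,\psi}B.$$

*Proof.* The function $G_1=G-G(\theta_*)$ is $O(B\eta^{-j})$ for $|t|\le\eta_*$ and $0<\eta\le\eta_*$. Put
$$I(\eta)=\int\sum_{l=0}^j\psi^{(l)}(t)\frac{(i\eta)^l}{l!}\,G_1(t+i\eta)\,dt.$$
The Cauchy–Riemann equations and integration by parts give
$$I'(\eta)=-i\int\psi^{(j+1)}(t)\frac{(i\eta)^j}{j!}\,G_1(t+i\eta)\,dt=O(B).$$
Since $I(\eta_*)=O(B)$, we have $I(0+)=O(B)$. Take imaginary parts and use $\operatorname{Im}G(t+i0)=\pi\sum w_\nu\delta(t-t_\nu)$. ∎

Apply the lemma to $G=m$. It is real for real $\theta$, because $P$ and $Q$ are then self-adjoint. By Lemma 7(i) and reflection, its poles are real. By (8) and Lemma 7(ii) they are simple, and each branch through $E$ contributes $|dE_j/dt|^{-1}$ to $w_\nu$.

Use a finite partition of unity to write $\chi$ as a sum of pieces $\chi_i$, such that each $\psi(t)=L\chi_i(L(1+t))$ is supported in $(-\eta_*,\eta_*)$ for a suitable $L$. Summing Lemma 8 over the pieces, and using (9), (12) and (13), gives
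$$\pi\rho(E)=\pi\mathcal L(E)+O\big(h^{-n}+h^k\mathcal L(E)\big).$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $u_*$ be a normalized eigenfunction of $P^\infty_{\theta_*}$ with eigenvalue $z_*$. Then $q_{\theta_*}(u_*)=\Gamma/(2\eta_*)$ and $\|(P^\infty_{\theta_*}-E_*)u_*\|=\Gamma/2$. By (4), $|u_*|_*^2\le C\Gamma$. Together with (5), this gives
$$\int_{r>R}e(u_*)\le C\Gamma/h,\qquad|u_*|_{\rm far}=O(h^\infty)\sqrt\Gamma.\tag{14}$$
Multiply $u_*$ by a factor $1+O(\Gamma/h)$ so that
$$\phi=(1-\zeta_0)u_*$$
has norm one. It is supported in $r<R_1$, where all the distorted operators equal $H$. Put
$$b=(H-E_*)\phi=-\tfrac i2\Gamma\phi-[H,\zeta_0]u_*.$$
By (14),
$$\|b\|\le C\sqrt{h\Gamma},\qquad|\langle b,\phi\rangle|\le C\Gamma.\tag{15}$$

**(a)** The first bound follows from (15) and the spectral theorem. For the second, let $\Pi$ be the eigenprojection for $\lambda(\ell)$. Then $\|(1-\Pi)\phi\|\le h^{-K}\|b\|$, so
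$$\langle b,\phi\rangle=(\lambda(\ell)-E_*)\|\Pi\phi\|^2+O(h^{-K}\|b\|^2).$$
The bound follows from (15).

**(b)** Let
$$\mathcal L_*(E)=\frac{\Gamma/2\pi}{(E-E_*)^2+\Gamma^2/4}.$$
The sum $\mathcal L$ has $O(h^{-n})$ other terms, from resonances at distance at least $h^N$ from $z_*$. Theorem 1 therefore gives
$$\rho(E)=(1+O(h^\infty))\mathcal L_*(E)+O(h^{-n-N})\qquad(|E-E_*|\le h^N/2).\tag{16}$$
Let $I=[E_*-\Gamma^{1/3},E_*+\Gamma^{1/3}]$. By (16), $\|\rho1_I-\mathcal L_*\|_{L^1(\mathbb R)}=O(h^\infty)$.

By (a), the law of $\lambda(\ell)$ is a probability measure on $I$. It is dominated by $\rho\,dE$, which counts all eigenvalues. The difference of the two measures on $I$ is thus positive, with mass $\int_I\rho-1=O(h^\infty)$. This proves the Cauchy law. The last assertion follows because the standard Cauchy density is positive at its quartiles $-1,0,1$. ∎

## 6. Proof of Theorem 3

### 6.1 The background levels

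Let $\hat P_\theta=P_\theta+\langle\cdot,\phi\rangle\phi$ on the box. For $u\in\mathcal D$, put $\hat f=(\hat P_\theta-E_*)u$. Pairing with $\phi$ gives
$$\langle u,\phi\rangle=\langle\hat f,\phi\rangle-\langle u,b\rangle.\tag{17}$$

Let $p=n+N+2$. We claim that
$$\|\hat f\|+|u|_*\ge h^p\|u\|.$$
Suppose this fails for some $u$ of norm one. Then $\phi_1=(1-\zeta_0)u$ satisfies, by (15) and (17),
$$\|\phi_1\|=1+o(1),\qquad\langle\phi_1,\phi\rangle=o(1),\qquad\|(H-E_*)\phi_1\|\le Ch^p.$$
Both $\phi$ and $\phi_1$ lie in the domain of every $H(\ell)$ with $\ell>\ell_0$. So each $H(\ell)$ has at least two eigenvalues within $Ch^p$ of $E_*$, and the integral of $\rho$ over that interval is at least $2$. By (16) it is at most $1+o(1)$. This contradiction proves the claim.

By (15) and (17), $\|(P_\theta-E_*)u\|\le2\|\hat f\|+C\sqrt{h\Gamma}\|u\|$. Inserting this and the claim into (4) gives
$$q_\theta(u)\ge ch^{2p}\|u\|^2-Ch^{-1}\|\hat f\|^2.\tag{18}$$

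For real $\theta$, (18) shows that every branch of $\hat H$ has slope at most $-ch^{2p}$ while it is within $h^{p+1}$ of $E_*$. All slopes near $E_*$ are $O(1)$, because $\partial_tP_t:\mathcal D\to L^2$ is bounded. This proves the bounds on $s_\nu$. All crossings are downward, so by Weyl's bound there are $O(h^{-n})$ of them.

For $\eta>0$ we have $\eta q_\theta(u)=-\operatorname{Im}\langle\hat f,u\rangle$. Hence (18) shows that $\hat{\mathcal R}=(\hat P_\theta-E_*)^{-1}$ exists, and
$$\|\hat{\mathcal R}\|\le Ch^{-2p}\eta^{-1}.\tag{19}$$

### 6.2 Proof of (a)

Let $\Sigma(\theta)=\langle\hat{\mathcal R}b,b\rangle$. This function is meromorphic and real on the real axis. By §6.1, its poles are real and simple. In the notation of Lemma 8, the crossing $\nu$ contributes $g_\nu^2/(4Ls_\nu)$ to $w_\nu$.

By Lemma 5,
$$\Sigma'(\theta)=-\langle\dot P\hat{\mathcal R}b,\hat{\mathcal R}^*b\rangle.$$
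The functions $\hat{\mathcal R}b$ and $\overline{\hat{\mathcal R}^*b}$ are annihilated by $P_\theta-E_*$ in $r>R_1$. So (2), (5), (15) and (19) give, for every $k$,
$$|\Sigma'(\theta)|\le Ch^{-4p}\eta^{-4}e^{-2\alpha\eta/h}\Gamma\le C_kh^k\Gamma\,\eta^{-k-4p-4}.\tag{20}$$

To compute $\Sigma(\theta_*)$, let $\tilde u=(1-\zeta_6)u_*\in\mathcal D$. By (14), and since $\Gamma=O(h^\infty)$,
$$\|(P_{\theta_*}-E_*)\tilde u\|=O(h^\infty)\sqrt\Gamma,\qquad\langle\tilde u,\phi\rangle=1+O(\Gamma/h).$$
Thus $(\hat P_{\theta_*}-E_*)(\phi-\tilde u)=b+O(h^\infty)\sqrt\Gamma$. By (19),
$$\Sigma(\theta_*)=\langle\phi,b\rangle-\langle\tilde u,b\rangle+O(h^\infty)\Gamma.$$
Here $\langle\phi,b\rangle$ is real, and
$$\langle\tilde u,b\rangle=\langle(P_{\theta_*}-E_*)\tilde u,\phi\rangle=-\tfrac i2\Gamma\langle\tilde u,\phi\rangle.$$
Therefore $\operatorname{Im}\Sigma(\theta_*)=\tfrac12\Gamma(1+O(h^\infty))$.

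Lemma 8, (20) and the partition of unity of §4.5 now give
$$\pi\sum_\nu\chi(\ell_\nu)\frac{g_\nu^2}{4s_\nu}=\frac\Gamma2\,(1+O(h^\infty)).$$
This is the stated formula. The upper bound on $g_\nu$ is (15). The lower bound on $\max g_\nu$ follows because the sum has $O(h^{-n})$ terms and $s_\nu\ge ch^{2p}$.

### 6.3 Proof of (b)

The eigenvalues of $H(\ell_1)$ and $\hat H(\ell_1)$ interlace, so $\hat H(\ell_1)$ has an eigenvalue $E_*+O(h^\infty)$. By the slope bound, its branch reaches $E_*$ at some $\ell_\nu=\ell_1+O(h^\infty)$.

A second such crossing would lie on another branch. By (17), $\phi$ and the two eigenvectors at $\ell_1$ would then be three almost orthonormal $O(h^\infty)$-quasimodes of $H(\ell_1)$ at $E_*$. This contradicts the hypothesis.

Take $L=\ell_\nu$, $t=\tau/L$ and $\epsilon=\sqrt\Gamma+|\tau|$. Slopes are bounded, so for $|\tau|\le h^{K+1}$ the operator $P_t$ has exactly two eigenvalues within $h^K/2$ of $E_*$. Let $\Pi$ be their spectral projection.

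Choose the phase of $v=v_\nu$ so that $\langle b,v\rangle=g_\nu/2$. By (17), $\langle v,\phi\rangle=-g_\nu/2$. Hence
$$(P_t-E_*)\phi=b,\qquad(P_t-E_*)v=\tfrac12g_\nu\phi+(P_t-P_0)v.$$
Both vectors have norm $O(\epsilon)$. By (15) and the Feynman–Hellmann formula, the form of $P_t-E_*$ on the pair $(\phi,v)$ has matrix
$$\begin{pmatrix}0&g_\nu/2\\g_\nu/2&-s_\nu\tau\end{pmatrix}+O(\epsilon^2).$$

The vectors $(1-\Pi)\phi$ and $(1-\Pi)v$ have norm $O(h^{-K}\epsilon)$. Passing to the basis $(\Pi\phi,\Pi v)$ of $\operatorname{Ran}\Pi$ therefore changes this matrix by $O(h^{-K}\epsilon^2)$. The Gram matrix of that basis is $I+O(h^{-K}\epsilon)$. Since the displayed matrix is $O(\epsilon)$, orthonormalization changes it by a further $O(h^{-K}\epsilon^2)$. Computing its eigenvalues proves (b).

### 6.4 Proof of (c)

Write $\ell=\ell_\nu$ and $v=v_\nu$. We have $\|(H-E_*)v\|=g_\nu/2\le C\sqrt{h\Gamma}$.

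*Each crossing has a side.* By hypothesis and (1), $V-E_*\ge c$ on some interval inside $(-R,R)$. On compact subsets of that interval, $v$ and $hv'$ are $O(h^\infty)$ in $L^2$, by Agmon's estimate. Split $v=v_-+v_+$ into left and right parts by a smooth partition of unity that switches there. Then $(H-E_*)v_\pm=O(h^\infty)$.

Choose a unit vector $(c_0,c_-,c_+)$ such that $c_0\phi+c_-v_-+c_+v_+$ is orthogonal to the two-dimensional space $\operatorname{Ran}\Pi$ at $\tau=0$. By the spectral theorem this combination is $O(h^\infty)$. Hence $|c_0|\le|c_-|+|c_+|+o(1)$, and one of $|c_\pm|$ is at least $1/3$.

Suppose $|c_-|\ge1/3$; the other case is symmetric. Then $v=O(h^\infty)$ on $x<-R_1$, and the differential equation gives $v'(-\ell)=O(h^\infty)$. Hadamard's formula gives
$$s_\nu=h^2\big(|v'(\ell)|^2+|v'(-\ell)|^2\big)=h^2|v'(\ell)|^2+O(h^\infty).\tag{21}$$
As $s_\nu\ge ch^{2p}$, the side is unique.

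*The gap.* Let $u$ be the solution of $(H-z_*)u=0$ on $\mathbb R$ that equals $u_*$ on $|x|<R_1$. Apply Gronwall's inequality to $|hu'|^2+(E_*-V)|u|^2$, using (1) and (14). This gives
$$|u|^2+|hu'|^2\le C\Gamma/h\qquad(R\le|x|\le\ell).\tag{22}$$
Since $b=-\frac i2\Gamma u-(H-E_*)\zeta_0u$, Green's formula yields
$$\langle b,v\rangle=-h^2\big[u\,\overline{v'}\big]_{-\ell}^{\ell}+O(\Gamma).$$
With (21) and (22), we obtain
$$g_\nu^2/s_\nu=4h^2|u(\ell)|^2+O(h^\infty)\Gamma.\tag{23}$$

*The outgoing condition.* We claim that
$$hu'(\ell)=i\kappa_+u(\ell)(1+O(h)).\tag{24}$$
The solution $u$ extends holomorphically to the sector in (A2). By uniqueness for the differential equation, $u_*=(F')^{1/2}u\circ F$ on $x>0$, where $F$ is the distortion at $\theta_*$. So $u$ and $u'$ are square integrable at infinity along the path
$$X(x)=(1+\theta_*\zeta(x-\ell))\,x,\qquad x\ge\ell.$$

Put $\kappa=(z_*-V(X))^{1/2}$. For small $\theta_0$, (1) and (A3) show that $(\kappa X')^2$ has real part at least $c$ and imaginary part at least $c\,\zeta(x-\ell)-C\Gamma$. Hence $\operatorname{Im}\int_{x_1}^{x_2}\kappa X'dx\ge-C\Gamma$ for $\ell\le x_1<x_2$, and this integral grows linearly as $x_2\to\infty$.

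The kernel $1-\exp(\frac{2i}h\int_{x_1}^{x_2}\kappa X'dx)$ of the Liouville–Green Volterra equation [O, Ch. 6] is therefore uniformly bounded. By Cauchy's estimates, the error density $\kappa^{-1/2}\partial_X^2\kappa^{-1/2}$ is $O(|X|^{-2})$, so it is integrable. Iteration gives a decaying solution with
$$u_1=\kappa^{-1/2}e^{\frac ih\int\kappa\,dX}(1+O(h)),\qquad hu_1'=i\kappa u_1(1+O(h)).$$
The Wronskian of $u_1$ and $u$ is constant and integrable along the path, so it vanishes. This proves (24).

*The flux.* Let $J=2h^2\operatorname{Im}(u'\bar u)$, so that $J'=\Gamma|u|^2$. Define the partial widths $\Gamma_\pm=\pm J(\pm R)$, which do not depend on the crossing. By (14),
$$\Gamma_++\Gamma_-=\Gamma(1+O(h^\infty)).$$
By (22), $J(\ell)=\Gamma_++O(\Gamma^2/h)$. By (22) and (24), $J(\ell)=2h\kappa_+|u(\ell)|^2+O(h\Gamma)$. Comparing with (23), and arguing symmetrically on the left, we get
$$\frac{\kappa_\pm g_\pm^2}{2hs_\pm}=\Gamma_\pm+O(h\Gamma).$$
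Adding the two sides proves (c). ∎

## References

- [BM] V. Borovyk, K. A. Makarov, *On the weak and ergodic limit of the spectral shift function*, arXiv:0911.3880.
- [BP] V. Bruneau, V. Petkov, *Meromorphic continuation of the spectral shift function*, Duke Math. J. 116 (2003).
- [CDKS] J.-M. Combes, P. Duclos, M. Klein, R. Seiler, *The shape resonance*, Comm. Math. Phys. 110 (1987).
- [D] K. Datchev, *Quantitative limiting absorption principle in the semiclassical limit*, arXiv:1309.1112.
- [GLS] J. Galkowski, D. Lafontaine, E. A. Spence, *Perfectly-matched-layer truncation is exponentially accurate at high frequency*, arXiv:2105.07737.
- [HM] G. A. Hagedorn, B. Meller, *Resonances in a box*, arXiv:math-ph/9810018.
- [HT] A. U. Hazi, H. S. Taylor, *Stabilization method of calculating resonance energies: model problem*, Phys. Rev. A 1 (1970).
- [HeM] B. Helffer, A. Martinez, *Comparaison entre les diverses notions de résonances*, Helv. Phys. Acta 60 (1987).
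- [HiM] P. D. Hislop, P. Müller, *The spectral shift function for compactly supported perturbations of Schrödinger operators on large bounded domains*, arXiv:0907.3522.
- [Hu] W. Hunziker, *Distortion analyticity and molecular resonance curves*, Ann. Inst. H. Poincaré Phys. Théor. 45 (1986).
- [K] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1980.
- [MCD] C. H. Maier, L. S. Cederbaum, W. Domcke, *A spherical-box approach to resonances*, J. Phys. B 13 (1980).
- [MRT] V. A. Mandelshtam, T. R. Ravuri, H. S. Taylor, *Calculation of the density of resonance states using the stabilization method*, Phys. Rev. Lett. 70 (1993).
- [O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
- [PZ] V. Petkov, M. Zworski, *Breit–Wigner approximation and the distribution of resonances*, Comm. Math. Phys. 204 (1999).
- [Sj] J. Sjöstrand, *A trace formula and review of some estimates for resonances*, in Microlocal Analysis and Spectral Theory, Kluwer, 1997.
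- [S1] P. Stefanov, *Sharp upper bounds on the number of resonances near the real axis for trapping systems*, Amer. J. Math. 125 (2003).
- [S2] P. Stefanov, *Approximating resonances with the complex absorbing potential method*, Comm. Partial Differential Equations 30 (2005).
- [T] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.
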